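# Large subsets of SICs are optimal line packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any $d^2-d+2$ unit vectors in $\mathbb C^d$ have coherence at least $1/\sqrt{d+1}$. Hence a SIC remains an optimal packing after any $d-2$ of its lines are deleted. The case $d=3$ is a conjecture of Jasper, King and Mixon. The proof works over all four normed division algebras and also settles two conjectures of Cohn, Kumar and Minton. We classify the optimal packings of $d^2-1$ complex lines, and we find a second gap, below the Singer–Zauner gap, in the possible sizes of complex equiangular tight frames.

## 1. Introduction

Let $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$ and $m=\dim_{\mathbb R}\mathbb F$. Let $d\ge2$, with $d=3$ if $\mathbb F=\mathbb O$. The Hermitian $d\times d$ matrices over $\mathbb F$ form a real vector space $\mathcal H$ with inner product $\langle X,X'\rangle=\operatorname{Re}\operatorname{tr}XX'$. Put
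$$N=\dim\mathcal H=d+m\binom d2,\qquad \alpha_0=\frac{m}{md+2}.$$

A *point* of $\mathbb{FP}^{d-1}$ is a matrix $P\in\mathcal H$ with $P^2=P$ and $\operatorname{tr}P=1$. It has the form $vv^*$ for a unit vector $v$. The *overlap* of two points is $\langle P,P'\rangle$, which equals $|v^*v'|^2$ for associative $\mathbb F$. The line packing problem asks for
$$\mu^2(d,n)=\min_{P_1,\dots,P_n}\ \max_{i\ne j}\ \langle P_i,P_j\rangle .$$

### Previous results

The Welch bound [14, 1] is
$$\mu^2(d,n)\ge\frac{n-d}{d(n-1)}.$$
A configuration attaining it is an *equiangular tight frame* (ETF), or *tight simplex*. Its overlaps are all equal, it satisfies $\sum P_i=\frac ndI$, and it has $n\le N$. For $n=N$ the overlap is $\alpha_0$.

A complex ETF with $n=N=d^2$ is a *SIC*. Exact SICs are known for all $d\le57$, and Radchenko and Wheeler have announced existence for every $d$; see the account in [13]. ETFs with $n=N$ also exist in $\mathbb R^d$ for $d=2,3,7,23$ [8], and in $\mathbb{HP}^2$ and $\mathbb{OP}^2$ [1].

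For $n$ slightly below $N$, the best general lower bound has been Welch's. The following was known or conjectured.

* Fejes Tóth [3] proved that five of the six diagonals of the icosahedron are optimal in $\mathbb{RP}^2$.
* Szöllősi [12] showed by a Gröbner basis computation that $\mathbb C^3$ has no ETF of 8 vectors. Jasper, King and Mixon [7] conjectured that deleting one vector from a SIC in $\mathbb C^3$ gives an optimal packing.
* Fickus, Jasper and Mixon [4] proved in 2026 that no complex ETF has $d^2-d+1<n<d^2$. This *Singer–Zauner gap* shows that the Welch bound is not attained there, but does not determine $\mu^2(d,n)$. The only other known restrictions on complex ETFs with $n\ge d+2$ are $n\le d^2$ and $n\le(n-d)^2$; see [4].
* Cohn, Kumar and Minton [1] conjectured that there is no tight simplex of 14 points in $\mathbb{HP}^2$, and none of 26 points in $\mathbb{OP}^2$.

### New results

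**Theorem 1.** *If $n\ge N-d+2$, then among any $n$ points of $\mathbb{FP}^{d-1}$ some two have overlap at least $\alpha_0$.*

Deleting points from an $N$-point ETF therefore solves the packing problem in these cases.

| space | $n$ | $\mu^2(d,n)$ |
|---|---|---|
| $\mathbb{CP}^{d-1}$, whenever a SIC exists | $d^2-d+2\le n<d^2$ | $1/(d+1)$ |
| $\mathbb{HP}^2$ | $14$ | $2/7$ |
| $\mathbb{OP}^2$ | $26$ | $4/13$ |
| $\mathbb{RP}^6$ | $23\le n\le27$ | $1/9$ |
| $\mathbb{RP}^{22}$ | $255\le n\le275$ | $1/25$ |

The first row with $d=3$ is the Jasper–King–Mixon conjecture. The Welch bound is less than $\alpha_0$ for $n<N$, so Theorem 1 also proves both Cohn–Kumar–Minton conjectures and contains the Singer–Zauner gap.

The threshold $N-d+2$ cannot be lowered in general. ETFs with $N-d+1$ points exist over $\mathbb C$ whenever $d-1$ is a prime power (see [4]), and in $\mathbb{HP}^2$ and $\mathbb{OP}^2$ [1].

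The method also gives information below the threshold.

**Theorem 2.** *Let $e\ge0$ and $d>2e(2e+1)$. If $P_1,\dots,P_n$ is an ETF in $\mathbb C^d$ with $n=d^2-d+1-e$, then there is an ETF $Q_1,\dots,Q_{d+e}$ with $\langle P_i,Q_j\rangle=1/d$ for all $i,j$. Consequently, no ETF of $d^2-d+1-e$ vectors in $\mathbb C^d$ exists when $e\ge2$ and $d>2e(2e+1)$.*

This excludes about $\sqrt d/2$ further sizes in dimension $d$. It leaves $n=d^2-d$ undecided.

Finally we treat equality in Theorem 1. For $l=1,2,3$, let $C_l\subset\mathbb{CP}^2$ be the circle of points whose $l$-th coordinate vanishes and whose other two coordinates have equal modulus.

**Theorem 3.**

*(a) Suppose that $1\le k\le d^{2/3}/4$, or that $k=1$ and $d\ge4$. Then any $d^2-k$ points of $\mathbb{CP}^{d-1}$ with all overlaps at most $1/(d+1)$ are contained in a SIC.*

*(b) Up to a unitary map, the optimal packings of 8 points in $\mathbb{CP}^2$ are exactly the following: three equally spaced points on $C_1$, three equally spaced points on $C_2$, and two points on $C_3$ at angular distance at least $2\pi/3$.*

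### Method

Hughston and Salamon [6] classified SICs in $\mathbb{CP}^2$ without assuming any symmetry. They fix two points by two-point homogeneity, apply a moment map that forces the other points onto a conic, and symmetrize the resulting equations.

Our argument loosely resembles theirs. Our moment map is that of $\mathrm U(2)$, namely the upper left $2\times2$ block, and it sends every point to the cone $\det=0$. We symmetrize with weights taken from an inverse Gram matrix. One difference is that our two fixed points need not belong to the configuration. They are chosen by an extremal argument.

The resulting identity extends the 2-design property of SICs [11]. It has the form of the Gauss equation of a nonpositively curved submanifold of codimension $N-n$. This lets us borrow three ideas from submanifold geometry: Otsuki's lemma [10], the flat bilinear forms of Cartan and Moore [9], and Florit's nullity estimate [5]. We prove the versions we need.

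## 2. Proof of Theorem 1

For real $\alpha$ define
$$(X,X')_\alpha=\langle X,X'\rangle-\alpha\operatorname{tr}X\operatorname{tr}X'.$$
This form agrees with $\langle\cdot,\cdot\rangle$ on traceless matrices, these are orthogonal to $I$, and $(I,I)_\alpha=d(1-\alpha d)$. So it is positive definite for $\alpha<1/d$, and in particular for $\alpha=\alpha_0$.

**Lemma 4.** *Let $P_1,\dots,P_n$ be points with all overlaps at most $\alpha_0$. They are linearly independent. The inverse $W$ of the Gram matrix $K=((P_i,P_j)_{\alpha_0})$ has nonnegative entries, and $W_{ij}>0$ whenever $\langle P_i,P_j\rangle<\alpha_0$.*

*Proof.* Suppose $\sum c_iP_i=0$, and put $X=\sum_{c_i>0}c_iP_i=\sum_{c_j<0}|c_j|P_j$. Pairing the two expressions gives $(X,X)_{\alpha_0}\le0$, so $X=0$. Taking traces shows that all $c_i=0$.

Write $K=(1-\alpha_0)(I-M)$, where $M$ is symmetric with nonnegative entries. Since $K$ is positive definite, the largest eigenvalue of $M$ is less than 1. By Perron–Frobenius, this eigenvalue is the spectral radius. Hence $W=(1-\alpha_0)^{-1}(I+M+M^2+\cdots)$, and both claims about $W$ follow. ∎

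Polarize the determinant of the upper left block:
$$D(X,X')=\tfrac12(X_{11}X'_{22}+X_{22}X'_{11})-\operatorname{Re}\big(X_{12}\overline{X'_{12}}\big).$$
Every point satisfies $P_{ss}\ge0$ and $|P_{st}|^2=P_{ss}P_{tt}$. By the AM–GM inequality,
$$D(P,P)=0,\qquad D(P,P')\ge0\qquad\text{for all points }P,P'.\tag{1}$$

*The trace of $D$ with respect to $(\cdot,\cdot)_{\alpha_0}$ is zero.* Indeed, the standard orthonormal basis shows that its trace with respect to $\langle\cdot,\cdot\rangle$ is $-m/2$. Since $D(I,I)=1$, its trace on the traceless matrices is $-m/2-1/d$. The remaining direction contributes $1/(I,I)_{\alpha_0}=m/2+1/d$.

In the setting of Lemma 4, put $k=N-n$. Let $A_1,\dots,A_k$ be an orthonormal basis of the orthogonal complement of the $P_i$, both with respect to $(\cdot,\cdot)_{\alpha_0}$. Computing the trace of $D$ in the basis $\{P_i\}\cup\{A_a\}$ gives
$$\sum_{i,j}W_{ij}D(P_i,P_j)+\sum_{a=1}^kD(A_a,A_a)=0.\tag{2}$$

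The next lemma is the step behind Otsuki's lemma.

**Lemma 5.** *Let $\mathbb F$ be associative, let $A_1,\dots,A_k$ be Hermitian, and put $b(x)=(x^*A_ax)_a\in\mathbb R^k$. Let $x$ minimize $|b|$ on the unit sphere. If a unit vector $y$ is orthogonal to $x,A_1x,\dots,A_kx$, then $b(x)\cdot b(y)\ge|b(x)|^2$.*

*Proof.* For $0\le t\le1$, the unit vector $\sqrt{1-t}\,x+\sqrt t\,y$ is mapped by $b$ to $(1-t)b(x)+tb(y)$. The squared norm of this is least at $t=0$, so its derivative there is nonnegative. ∎

*Proof of Theorem 1.* Suppose all overlaps are less than $\alpha_0$. By Lemma 4, $0\le k\le d-2$ and $W_{ij}>0$ for $i\ne j$. We first choose coordinates in which
$$\sum_aD(A_a,A_a)\ge0.\tag{3}$$

If $\mathbb F$ is associative, a pair $x,y$ as in Lemma 5 exists because $k+1<d$. Apply a unitary map taking $x,y$ to the first two standard basis vectors. The left side of (3) becomes $b(x)\cdot b(y)\ge0$.

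If $\mathbb F=\mathbb O$, then $k\le1$, and only $k=1$ needs an argument. Every element of the Jordan algebra $\mathcal H$ can be diagonalized by an automorphism, with its eigenvalues in any order [2, Theorems III.1.2 and IV.2.5]. Automorphisms preserve points, traces and inner products. Two of the three eigenvalues of $A_1$ have nonnegative product, and we put these first.

Now (1), (2) and (3) force $D(P_i,P_j)=0$ for all $i,j$. It follows that some point $E$ satisfies $\langle E,P_j\rangle=0$ for all $j$. If the upper left blocks of all the $P_j$ vanish, take $E=\operatorname{diag}(1,0,\dots,0)$. Otherwise choose $P=P_i$ with nonzero block and pad
$$\begin{pmatrix}P_{22}&-P_{12}\\-P_{21}&P_{11}\end{pmatrix}$$
with zeros. The result is a positive multiple of a point, and its inner product with $P_j$ is $2D(P_i,P_j)=0$.

Move $E$ to $\operatorname{diag}(1,0,\dots,0)$. Then every $P_j$ has zero first row and column. Linear independence gives $n\le N-1-m(d-1)\le N-d$, a contradiction. ∎

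## 3. Flat tuples

From now on $\mathbb F=\mathbb C$. For Hermitian $X,X'$, define an operator on $\Lambda^2\mathbb C^d$ by
$$(X\wedge X')(x\wedge y)=\tfrac12(Xx\wedge X'y+X'x\wedge Xy).$$
For points $P=vv^*$ and $P'=ww^*$ this gives
$$P\wedge P'=\tfrac12(v\wedge w)(v\wedge w)^*,\qquad P\wedge P=0.\tag{4}$$

If $\{X_\nu\}$ is a $\langle\cdot,\cdot\rangle$-orthonormal basis of $\mathcal H$, then $\sum X_\nu\otimes X_\nu$ is the flip, so $\sum X_\nu\wedge X_\nu=-I\wedge I$. Rescaling the direction $I$, we find that for $\alpha<1/d$ every $(\cdot,\cdot)_\alpha$-orthonormal basis satisfies
$$\sum_\nu X_\nu\wedge X_\nu=-c(\alpha)\,I\wedge I,\qquad c(\alpha)=1-\frac{\alpha}{1-\alpha d}.\tag{5}$$
Note that $c(\alpha_0)=0$.

Let $(A_1,\dots,A_k)$ be a tuple of Hermitian operators on a finite-dimensional complex inner product space $V$. Its *support* is the sum of their ranges. Put
$$R=\sum_aA_a\wedge A_a,\qquad B(u,x)=(u^*A_ax)_a\in\mathbb C^k.$$
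Then $\overline{B(u,x)}=B(x,u)$. With a dot denoting the *bilinear* product on $\mathbb C^k$,
$$\langle u\wedge v,R(x\wedge y)\rangle=B(u,x)\cdot B(v,y)-B(v,x)\cdot B(u,y).\tag{6}$$

Call the tuple *flat* if $R=0$. To *rotate* the tuple is to transform it by a real orthogonal $k\times k$ matrix. This preserves $R$, the support and the real span.

For $x\in V$, let
$$U_x=\operatorname{span}_{\mathbb C}\{A_1x,\dots,A_kx\},\qquad\Sigma_x=\{B(u,x):u\in V\}.$$
These are the column and row spaces of one matrix, so they have the same dimension $\rho(x)$. Also, $B(x,y)=0$ if and only if $y\perp U_x$.

**Proposition 6.** *Let a flat $k$-tuple have support of dimension $r\ge1$, and put $e=k-r$. Then $e\ge0$. If $r>2e(2e+1)$, the real span of the tuple contains a matrix of rank one.*

The case $e=0$ is a Hermitian form of Cartan's theorem.

*Proof.* We may take $V$ to be the support. Flatness has two consequences.

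(A) *If $B(x,y)=0$, then $\Sigma_x\perp\Sigma_y$.* Indeed, by (6),
$$\overline{B(u,x)}\cdot B(v,y)=B(x,u)\cdot B(v,y)=B(v,u)\cdot B(x,y)=0.$$

(B) *If $U_x\cap U_y=0$, then $\overline{\Sigma_x}\perp\Sigma_y$.* Indeed, the tensor $\sum_aA_ax\otimes A_ay$ is symmetric, so it lies in $(U_x\otimes U_y)\cap(U_y\otimes U_x)=0$.

Choose nonzero $x_1,\dots,x_p$ with $B(x_i,x_j)=0$ for $i\ne j$, and with $p$ as large as possible. Abbreviate the associated data to $U_i,\Sigma_i,\rho_i$. By (A), the $\Sigma_i$ are nonzero and mutually orthogonal, so a largest $p$ exists. Maximality gives $\sum U_i=V$. Thus
$$g=\sum\rho_i-r\ge0,\qquad h=k-\sum\rho_i\ge0,\qquad e=g+h\ge0.$$

*Step 1: $\rho_i\le2e+1$.* Put $Y_i=(\sum_{j\ne i}U_j)^\perp$ and $Z_i=(\sum_{j\ne i}\Sigma_j)^\perp$. Then $\dim Y_i\ge\dim Z_i-e$, and $B(Y_i,Y_i)\subset Z_i$ by (A).

If nonzero $y,y'\in Y_i$ had $B(y,y')=0$, we could replace $x_i$ by $y,y'$ and increase $p$. So the kernel of $B:\overline{Y_i}\otimes Y_i\to Z_i$ contains no nonzero simple tensor. The Segre variety of simple tensors has projective dimension $2\dim Y_i-2$, so $\dim Z_i\ge2\dim Y_i-1$. (This is Hopf's lemma.) Combining the two inequalities gives $\rho_i\le\dim Z_i\le2e+1$.

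*Step 2: the case $e=0$.* By (6),
$$\sum_a(x^*A_ax)A_a=\sum_a(A_ax)(A_ax)^*.$$
This matrix lies in the real span and has rank $\rho(x)$. By Step 1, $\rho(x_1)=1$.

*Step 3: splitting the tuple into blocks.* In general, Step 1 and $r>2e(2e+1)$ give $p>2e$. We look for a flat block to which Step 2 applies.

Join $i\ne j$ by an edge when $U_i\cap U_j\ne0$. Let $J_0$ be the set of non-isolated vertices, and put
$$g_0=\sum_{j\in J_0}\rho_j-\dim\sum_{j\in J_0}U_j.$$
Order each component so that every vertex after the first has an earlier neighbour. Each such vertex contributes at least 1 to $g_0$, so $|J_0|\le2g_0$.

For $i\notin J_0$ and $j\ne i$, (A) and (B) give $\Sigma_i+\overline{\Sigma_i}\perp\Sigma_j+\overline{\Sigma_j}$. Let $J_1$ consist of the $i\notin J_0$ with $\Sigma_i\ne\overline{\Sigma_i}$. Let $J=J_0\cup J_1$, and let $G$ be the set of remaining indices. We get an orthogonal decomposition into conjugation-invariant subspaces
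$$\mathbb C^k=\Sigma_J\oplus\bigoplus_{i\in G}\Sigma_i\oplus Z,\qquad\Sigma_J=\sum_{j\in J}(\Sigma_j+\overline{\Sigma_j}).$$
Since $\dim\Sigma_J\ge\sum_{j\in J}\rho_j+|J_1|$, we have $\dim Z\le h-|J_1|$.

Rotate so that these summands are coordinate subspaces. This splits the tuple into blocks. Let $\pi$ be the orthogonal projection onto $Y=(\sum_{j\in J}U_j)^\perp$. The blocks have two properties.

* The block of $i\in G$ consists of $\rho_i$ matrices and has support $U_i$. Indeed, by (A) its matrices kill $U_i^\perp$, while all other matrices kill $x_i$.
* The matrices in the block $\Sigma_J$ satisfy $\pi A_a\pi=0$. Indeed, for $y,y'\in Y$, both $B(y,y')$ and its conjugate are orthogonal to every $\Sigma_j$ with $j\in J$.

*Step 4: some block is flat.* By Step 2, it suffices to show that the block of some $i\in G$ is flat. Suppose none is.

The map from the external direct sum $\bigoplus_{i\in G}U_i$ to $Y$ induced by $\pi$ is onto. Since $\dim Y\ge r-\sum_{j\in J}\rho_j+g_0$, its kernel has dimension $\kappa\le g-g_0$. So $\pi|_{U_i}$ is injective for at least $|G|-\kappa$ indices $i\in G$.

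For these indices, the orthogonal projection $Y\to U_i$ is onto. Hence, for generic $x,y\in Y$, each of them has a nonzero bivector
$$\omega_i=\sum_{a\text{ in block }i}A_ax\wedge A_ay\in\Lambda^2U_i.$$
The bivector $\bigoplus_{i\in G}\omega_i$ then has rank at least $2(|G|-\kappa)$ as a skew matrix. Its image in $\Lambda^2Y$ has rank at least $2(|G|-\kappa)-2\kappa$.

By flatness, this image is the negative of the contribution of the block $Z$, which has rank at most $2\dim Z$. Thus $|G|\le2\kappa+h-|J_1|$, and
$$p=|J_0|+|J_1|+|G|\le2g_0+2\kappa+h\le2g+h\le2e.$$
This contradicts $p>2e$. ∎

**Proposition 7.** *Let $0\le\alpha<1$ and $k\ge1$. Let $(A_1,\dots,A_k)$ be flat and $(\cdot,\cdot)_\alpha$-orthonormal, with real span $L$ and support of dimension $r$. Put $e=k-r$ and $\varepsilon=\alpha(k-1)$.*

*(i) We have $e\le\varepsilon r$. If equality holds, $L$ contains the orthogonal projection onto the support.*

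*(ii) Suppose $\varepsilon r<1$ or $2\varepsilon(2\varepsilon r+1)<1$. Then $r>2e(2e+1)$, and $L$ has a basis of $k$ points with all overlaps equal to $\alpha$.*

*Proof.* (i) From $\operatorname{tr}R=0$ we get $\sum\operatorname{tr}A_a^2=\sum(\operatorname{tr}A_a)^2$. Call this number $\tau$. Orthonormality gives $k=(1-\alpha)\tau$. Rotate so that $\operatorname{tr}A_1=\sqrt\tau$. By Cauchy–Schwarz,
$$\tau\le r\operatorname{tr}A_1^2=r(1+\alpha\tau).$$
Multiplying by $1-\alpha$ gives $k\le r(1+\varepsilon)$. Equality forces $A_1$ to be scalar on the support.

(ii) Either hypothesis, together with (i), gives $r>2e(2e+1)$. By Proposition 6, $L$ contains a point $Q$. Rotate so that $A_k=Q/\sqrt{1-\alpha}$. By (4), the tuple $(A_1,\dots,A_{k-1})$ is flat. It is orthonormal, and its values of $\varepsilon$ and $r$ are no larger. Induction gives a basis of $L$ consisting of mutually $(\cdot,\cdot)_\alpha$-orthogonal points. ∎

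## 4. Proof of Theorem 2

Let $\alpha=\frac{n-d}{d(n-1)}<\frac1d$ and $k=d^2-n=d+e-1$. The matrices $P_i/\sqrt{1-\alpha}$ are $(\cdot,\cdot)_\alpha$-orthonormal. Complete them to an orthonormal basis of $\mathcal H$ by $A_1,\dots,A_k$. Since $I$ lies in the span of the $P_i$, the $A_a$ are traceless, and so $\langle A_a,P_i\rangle=0$.

We compute $c(\alpha)=\frac{k}{d(d-1)}$. Put $A_0=\sqrt{c(\alpha)}\,I$. By (4) and (5), the tuple $(A_0,\dots,A_k)$ is flat. It is orthonormal for $(\cdot,\cdot)_{\alpha'}$ with $\alpha'=\frac e{dk}$, because $c(\alpha)\,d(1-\alpha'd)=1$.

This tuple has $d+e$ members, $r=d$ and $\varepsilon=e/d$. The hypothesis $d>2e(2e+1)$ says exactly that $2\varepsilon(2\varepsilon r+1)<1$. Proposition 7 gives $d+e$ points $Q_j$ in its span with all overlaps $\alpha'$. This is the Welch value for $d+e$ points, so they form an ETF.

Each $Q_j-I/d$ is a combination of $A_1,\dots,A_k$, so $\langle P_i,Q_j\rangle=1/d$.

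If $e\ge2$, the Naimark complement of the $Q_j$ is an ETF of $d+e$ vectors in $\mathbb C^e$. This requires $d+e\le e^2$, contradicting $d>2e(2e+1)$. ∎

## 5. Proof of Theorem 3

We need a Hermitian analogue of Florit's estimate.

**Lemma 8.** *If $R=\sum_{a=1}^kA_a\wedge A_a$ is negative semidefinite, the support of the tuple has dimension at most $2k$.*

*Proof.* By (6) and semidefiniteness,
$$B(x,x)=B(x,y)=0\quad\Longrightarrow\quad R(x\wedge y)=0.\tag{7}$$

We first show, by induction on $\dim V$, that some subspace $T$ of codimension at most $k$ has $B(T,T)=0$. A common kernel of the $A_a$ can be split off and added to $T$, so assume there is none. If $\dim V\le k$, take $T=0$.

Otherwise let $x$ be the minimizer in Lemma 5. We claim that $b(x)=0$. The Lagrange condition is $\sum_ab_a(x)A_ax=|b(x)|^2x$. If $b(x)\ne0$, then $x\in U_x$. Any unit $y\perp U_x$ then has
$$\langle x\wedge y,R(x\wedge y)\rangle=b(x)\cdot b(y)>0$$
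by Lemma 5, which is impossible. Hence $B(x,x)=0$.

Put $Y=U_x^\perp$, which has codimension $\rho=\rho(x)\ge1$. For $v,y\in Y$ and $u\in V$, (6) and (7) give
$$B(u,x)\cdot B(v,y)=B(v,x)\cdot B(u,y)=0.$$
So the compressions of the $A_a$ to $Y$ satisfy $\rho$ independent complex linear relations. Being Hermitian, they span a real space of dimension at most $k-\rho$. After a rotation, at most $k-\rho$ of them are nonzero. They still satisfy the hypothesis, so induction gives the required $T\subset Y$.

Now choose $u\in V$ maximizing the rank of $B(u,\cdot):T\to\mathbb C^k$. The kernel $T_0$ of this map has codimension at most $2k$ in $V$. Let $y\in T_0$ and $z\in V$. Then $B(z,y)=B(u,t)$ for some $t\in T$, since otherwise $u+\delta z$ would give larger rank for small $\delta>0$. Applying (7) to the pair $y,u$ gives
$$|B(z,y)|^2=B(z,y)\cdot B(t,u)=B(t,y)\cdot B(z,u)=0.$$
Thus every $A_a$ kills $T_0$. ∎

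Now let $P_i=v_iv_i^*$ be $d^2-k$ points with overlaps at most $\alpha_0=1/(d+1)$. Take $W$ and $A_1,\dots,A_k$ as in Section 2. Equation (5), written in the basis $\{P_i\}\cup\{A_a\}$, reads
$$R=-\sum_{i,j}W_{ij}\,P_i\wedge P_j.\tag{8}$$
By (4) and Lemma 4, $R$ is negative semidefinite. So the support $U$ of the $A_a$ has dimension $r\le2k$.

Call $P_i$ *slack* if $\langle P_i,P_j\rangle<\alpha_0$ for some $j$. In that case $W_{ij}>0$. By (4) and (8), the nonzero bivector $v_i\wedge v_j$ then lies in the range of $R$, hence in $\Lambda^2U$. So $v_i\in U$ for every slack point.

Let $L$ be the real span of the $A_a$ and the slack points, and put $k'=\dim L$. With respect to $(\cdot,\cdot)_{\alpha_0}$, the non-slack points are mutually orthogonal and $L$ is their orthogonal complement. By (4) and (5), an orthonormal basis of $L$ is flat. Its support is $U$. With $\varepsilon=(k'-1)/(d+1)$, Proposition 7(i) rearranges to
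$$\varepsilon\le\frac{r-1}{d+1-r}\le\frac{2k-1}{d+1-2k}.\tag{9}$$

*Proof of (a).* If $k=1$ and $d\ge4$, then $\varepsilon r\le2/(d-1)<1$. If $k\le d^{2/3}/4$, then
$$d\ge8k^{3/2}>(2k-1)(2+3\sqrt k)\ge(2k-1)(2+\sqrt{1+8k}).$$
So (9) gives $\varepsilon<1/(1+\sqrt{1+8k})$, and therefore $2\varepsilon(2\varepsilon r+1)\le8k\varepsilon^2+2\varepsilon<1$.

In both cases, Proposition 7(ii) gives a basis $Q_j=w_jw_j^*$ of $L$ with all overlaps $\alpha_0$. It also shows that $e=k'-r$ satisfies $4e^2<r\le d$. The $Q_j$ and the non-slack points together form a SIC. It remains to show that every point $P\in L$ is one of the $Q_j$.

Write $P=\sum c_jQ_j$, with $s$ nonzero coefficients. The linear relations among the $w_j$ form a space of dimension $e$, so $1=\operatorname{rank}P\ge s-2e$. Hence $s-1\le2e<\sqrt{d+1}$. The Gram matrix of the $s$ vectors involved is therefore strictly diagonally dominant, and they are linearly independent. Thus $s=\operatorname{rank}P=1$. ∎

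*Proof of (b).* Points on different circles $C_l$ have overlap $1/4$. Points on the same circle at angular distance $\theta$ have overlap $\cos^2(\theta/2)$. So the listed configurations are optimal, by Theorem 1.

Conversely, take an optimal configuration. The discussion above applies with $d=3$, $k=1$ and $\alpha_0=1/4$.

If no point is slack, then $A_1\wedge A_1=0$. So $A_1$ is a multiple of a point, and this point completes the configuration to a SIC. By the theorem of Hughston and Salamon [6], every SIC in $\mathbb{CP}^2$ is unitarily equivalent to one with three equally spaced points on each $C_l$. After permuting coordinates, our configuration is on the list.

Otherwise at least two points are slack, so $r=2$ and $k'\ge3$. By (9), $k'=3$ and equality holds in Proposition 7(i). Thus exactly two points are slack, and $L$ is spanned by the projection onto $U$ together with a plane of traceless matrices supported on $U$.

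Choose unitary coordinates in which $U=\{z_3=0\}$ and this plane consists of the matrices supported on $U$ with zero diagonal. The two slack points lie in $L$, hence on $C_3$. Each of the other six points $zz^*$ is $(\cdot,\cdot)_{1/4}$-orthogonal to $L$, which means
$$z_1\overline{z_2}=0,\qquad|z_1|^2+|z_2|^2=\tfrac12.$$
So these six points lie on $C_1\cup C_2$. Points on one circle must be at least $2\pi/3$ apart. Therefore $C_1$ and $C_2$ each carry three equally spaced points, and the configuration is on the list. ∎
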